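\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assN}{Assumption N}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Exact Distances from Functions in Lipschitz Spaces\\ to Their Subspaces}
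\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_s$ be the Lipschitz space of order $s>0$ on $\R^n$, normed by differences of order $r>s$, and let $\Lambda_X^s$ be the subspace defined by a lattice $X$ of function sequences. Dai, Saksman, Yang, Yuan and Zhang estimated the distance from $f\in\Lambda_s$ to $\Lambda_X^s$, up to constant factors, by a critical index of the level sets of the differences of $f$ plus a low-frequency term. We prove an identity: the distance \emph{equals} that index plus the analogous index of $|f|$. In particular, the Saksman--Soler i Gibert formula for the distance to $\mathrm J_s(\mathrm{bmo})$ holds with constant one. Our hypothesis on $X$ is necessary as well as sufficient. We also determine all linear subspaces whose distance is described, for every $r>s$, by a single subadditive set function. Finally, the distance to $W^{k,p}$ in $\Lambda_k$ has a description by level sets if and only if $1<p<\infty$.
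\end{abstract}

\tableofcontents

\section{Introduction}

Several distances between function spaces can be estimated by asking at which height a level set becomes small.
\begin{itemize}
\item Garnett and Jones \cite{GJ} did this for the distance to $L^\infty$ in BMO. Jones's theorem on the distance to BMOA in the Bloch space (see \cite{GZ}) is of the same kind.
\item Nicolau and Soler i Gibert \cite{NS} treated the Zygmund class on the line. Saksman and Soler i Gibert \cite{SS} used wavelets to reach $\Lambda_s(\R^n)$ with $s\le1$.
\item Dai, Saksman, Yang, Yuan and Zhang \cite{D1} covered every $s>0$ and a large class of subspaces. They later replaced differences by fractional heat semigroups \cite{D2} and by convolution operators \cite{D3}.
\item Hu and Zhou \cite{HZ} recently estimated the distance to $H^\infty$ in the Bloch space, and to the Lipschitz functions in the Zygmund class on $\R$. They use iterated averages in place of level sets.
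\end{itemize}
These general formulas all hold up to multiplicative constants. The closest exact result known to us is due to Perfekt \cite{P}. It computes the distance from an element of a ``big-$O$'' space to the corresponding ``little-$o$'' space.

To state the results on differences, fix $s\in(0,\infty)$ and put $m:=\lfloor s\rfloor+1$ and $\HH:=\R^n\times(0,1]$. For an integer $r>s$ and $(x,y)\in\HH$, let
\[
\Delta_h^rf(x):=\sum_{k=0}^r(-1)^k\binom rk f\Big(x+\Big(\frac r2-k\Big)h\Big),\qquad
D_rf(x,y):=y^{-s}\sup_{|h|\le y}|\Delta_h^rf(x)|.
\]
The space $\Lambda_s$ consists of the continuous functions with
\[
\|f\|_{s,r}:=\|f\|_{L^\infty}+\sup_{\HH}D_rf<\infty .
\]
Different values of $r$ give equivalent norms, and $\|f\|:=\|f\|_{s,m}$ is the norm used in \cite{D1}. We write
\[
\dist_r(f,V):=\inf_{g\in V\cap\Lambda_s}\|f-g\|_{s,r},\qquad
S_r(f,\eps):=\{z\in\HH:D_rf(z)>\eps\}.
\]
Let $\cD_j$ be the set of dyadic cubes of side $2^{-j}$, and let $\cD:=\bigcup_{j\ge0}\cD_j$.

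\begin{thmA}[\cite{SS} for $s\le1$ and $r\le2$; \cite{D1} in general]
For $f\in\Lambda_s$,
\begin{equation}\label{eq:bmo}
\dist_r(f,\mathrm J_s(\mathrm{bmo}))\sim
\inf\Big\{\eps>0:\ \sup_{I\in\cD}\frac1{|I|}\int_I\int_0^{\ell(I)}\one_{S_r(f,\eps)}(x,y)\frac{dy}y\,dx<\infty\Big\},
\end{equation}
where $\mathrm J_s:=(I-\Delta)^{-s/2}$.
\end{thmA}

The first purpose of this article is to show that the two sides of \eqref{eq:bmo} are equal, and to prove an exact formula throughout the framework of \cite{D1}. The second is to decide which subspaces have such a formula at all.

The approximants in \cite{SS,D1} are obtained by a sharp truncation of the wavelet series, which loses a constant factor. We multiply the coefficients by a function that passes from $0$ to $1$ over a long hyperbolic distance. Such a multiplier almost commutes with differences, so nothing is lost in the limit. This use of slowly varying functions is borrowed from the theory of Roe algebras (see, for instance, \cite{ST}), as is the notion of an ideal of subsets of a metric space \cite{CW}.

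We end with some conventions. A cube $I\in\cD$ is written $I=x_I+\ell(I)[0,1)^n$ and is identified with the point $z_I:=(x_I,\ell(I))\in\HH$. The tiles $T(I):=I\times(\ell(I)/2,\ell(I)]$ partition $\HH$. The hyperbolic metric is denoted by $\rho$, and $E_R:=\{z\in\HH:\rho(z,E)<R\}$. The facts about $\rho$ that we use are in Lemma \ref{lem:hyp}. The vectors $e_1,\dots,e_n$ are the standard basis of $\R^n$. The letters $C,c$ denote positive constants, and $\lesssim$ and $\sim$ have their usual meaning.

\section{Main results}

Following \cite{D1}, we call a function $\gamma$ from the Borel subsets of $\HH$ to $[0,\infty]$ \emph{admissible} if it is monotone and $\gamma(\emptyset)=0$. Put
\[
\eps_{r,\gamma}(f):=\inf\{\eps>0:\gamma(S_r(f,\eps))<\infty\}.
\]
The problem posed in \cite[Section 2]{D1} is to find the subspaces $V$ for which $\dist_r(\cdot,V)$ is described by some $\eps_{r,\gamma}$. We first recall the framework in which a sufficient condition was found.

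Fix a real orthonormal Daubechies system of regularity $L>s$. It has a scaling function $\psi_0\in C_c^L$ and wavelets $\psi_1,\dots,\psi_{2^n-1}\in C_c^L$, whose moments vanish up to order $L$. Let
\[
\Omega:=(\{0\}\times\cD_0)\cup(\{1,\dots,2^n-1\}\times\cD).
\]
For a function $b$ and $I\in\cD$, put $b_I(x):=\ell(I)^sb((x-x_I)/\ell(I))$. For $\omega=(l,I)\in\Omega$, put $I_\omega:=I$, $z_\omega:=z_I$, and
\[
a_\omega:=(\psi_l)_I,\qquad c_\omega(f):=\ell(I)^{-s}\int_{\R^n}f(x_I+\ell(I)v)\psi_l(v)\,dv .
\]

\begin{definition}[\cite{D1}]
A \emph{lattice} is a quasi-normed space $X$ of sequences $\mathbf F=\{f_j\}_{j\ge0}$ of measurable functions on $\R^n$ with the following properties.
\begin{itemize}
\item If $|\mathbf F|\le|\mathbf G|$ and $\mathbf G\in X$, then $\mathbf F\in X$ and $\|\mathbf F\|_X\le\|\mathbf G\|_X$.
\item The shifts $S_L\mathbf F:=\{f_1,f_2,\dots\}$ and $S_R\mathbf F:=\{0,f_0,f_1,\dots\}$ are bounded on $X$.
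\item $\{f,0,0,\dots\}\in X$ for every bounded $f$ with compact support.
\end{itemize}
We set $\|\mathbf F\|_X:=\infty$ for $\mathbf F\notin X$. The space $\Lambda_X^s$ consists of all $f\in\Lambda_s$ such that
\[
\Big\{\sum_{\omega:\,I_\omega\in\cD_j}|c_\omega(f)|\one_{I_\omega}\Big\}_{j\ge0}\in X.
\]
\end{definition}

Fix $u\in(0,\infty)$. The lattice $X$ determines an admissible function and a critical index,
\[
\gamma_X(E):=\Big\|\Big\{\Big(\int_{2^{-j-1}}^{2^{-j}}\one_E(\cdot,y)\frac{dy}y\Big)^u\Big\}_{j\ge0}\Big\|_X,\qquad
\eps_Xf:=\eps_{r,\gamma_X}(f).
\]
By Lemma \ref{lem:lattice}(iii) below, $\eps_Xf$ does not depend on $u$.

\begin{thmB}[{\cite[Theorem 2.4]{D1}}]
Let $L\ge r-1$. Suppose that, for every $\beta>1$ and all families of balls $B_{k,j}$,
\begin{equation}\label{eq:assI}
\Big\|\Big\{\Big(\sum_k\one_{\beta B_{k,j}}\Big)^u\Big\}_j\Big\|_X\le C_\beta\Big\|\Big\{\Big(\sum_k\one_{B_{k,j}}\Big)^u\Big\}_j\Big\|_X .
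\end{equation}
Then, for $f\in\Lambda_s$,
\[
\dist_r(f,\Lambda_X^s)\sim\eps_Xf+\inf\Big\{\eps>0:\Big\{\sum_{I\in\cD_0,\ |c_{(0,I)}(f)|>\eps}\one_I,0,0,\dots\Big\}\in X\Big\}.
\]
\end{thmB}

Endpoint spaces are handled in \cite[Theorem 2.9]{D1} under a second hypothesis, which involves an auxiliary Carleson-type measure. We use one condition for all cases. For $A\subset\cD$ and $k\in\Z^n$, let
\[
\be_A:=\Big\{\sum_{I\in A\cap\cD_j}\one_I\Big\}_{j\ge0},\qquad A+k:=\{I+\ell(I)k:I\in A\}.
\]
Call $A$ \emph{small} if $\be_A\in X$.

\begin{assN}
If $A$ is small, then $A\pm e_i$ is small for $i=1,\dots,n$.
\end{assN}

By iteration, $A+k$ is then small for every $k\in\Z^n$. Our low-frequency term is
\[
\eps_X^0f:=\inf\big\{\eps>0:\{\one_{\{|f|>\eps\}},0,0,\dots\}\in X\big\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ satisfy Assumption N and let $r>s$ be an integer. Then, for every $f\in\Lambda_s$,
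\begin{equation}\label{eq:main}
\dist_r(f,\Lambda_X^s)=\eps_Xf+\eps_X^0f .
\end{equation}
\end{theorem}

Here are three special cases, verified in Section \ref{sec:app}.
\begin{itemize}
\item Equality holds in \eqref{eq:bmo}.
\item For $p,q\in(0,\infty)$,
\begin{equation}\label{eq:F}
\dist_r(f,F^s_{p,q})=\inf\Big\{\eps>0:\int_0^1\one_{S_r(f,\eps)}(\cdot,y)\frac{dy}y\in L^{p/q}\Big\}+\limsup_{|x|\to\infty}|f(x)|.
\end{equation}
\item For $p\in(0,\infty)$ and $q\in(0,\infty]$, the same formula holds for $B^s_{p,q}$, with the condition on $\eps$ replaced by
\[
\Big\{\int_{\R^n}\int_{2^{-j-1}}^{2^{-j}}\one_{S_r(f,\eps)}(x,y)\frac{dy}y\,dx\Big\}_{j\ge0}\in\ell^{q/p}.
\]
\end{itemize}

The proof applies to much more than differences. Call a nonempty family $\cK$ of finite Borel measures on $\R^n$, signed or complex, \emph{cancellative} if, for some $\sigma>s$,
\[
\sup_{K\in\cK}\int(1+|v|)^\sigma\,d|K|(v)<\infty,\qquad \int v^\alpha\,dK(v)=0\quad(K\in\cK,\ |\alpha|<m).
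\]
For such a family, put
\[
D_\cK f(x,y):=y^{-s}\sup_{K\in\cK}\Big|\int f(x+yv)\,dK(v)\Big|.
\]

\begin{theorem}\label{thm:kernel}
Let $X$ satisfy Assumption N and let $\cK$ be cancellative. Then, for every $f\in\Lambda_s$,
\[
\inf_{g\in\Lambda_X^s}\Big\{\|f-g\|_{L^\infty}+\sup_\HH D_\cK(f-g)\Big\}
=\inf\{\eps>0:\gamma_X(\{D_\cK f>\eps\})<\infty\}+\eps_X^0f .
\]
\end{theorem}

Theorem \ref{thm:main} is the case of the measures $\sum_k(-1)^k\binom rk\delta_{(r/2-k)\xi}$ with $|\xi|\le1$. Taking only $|\xi|=1$ shows that it also holds when the supremum in $D_r$ is taken over $|h|=y$. Both conventions occur in \cite{D1}. The operators of \cite{D2,D3} are discussed in Remark \ref{rem:kernels}.

The next theorem shows that Assumption N cannot be weakened. Call the wavelet system \emph{centred} if, on each of the cubes $(0,1)^n\pm e_i$, some $\psi_l$ with $l\ge1$ is not identically zero. This is a convention on how wavelets are attached to cubes. It holds for the usual tensor products of Daubechies wavelets, whose one-dimensional support contains $[-1,2]$.

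\begin{theorem}\label{thm:nec}
Let $X$ be any lattice and fix an integer $r>s$. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $X$ satisfies Assumption N.
\item[\rm(ii)] The identity \eqref{eq:main} holds for every $f\in\Lambda_s$.
\item[\rm(iii)] $\eps_Xf=0$ for every $f\in\Lambda_X^s$.
\end{itemize}
If the wavelet system is centred, they are also equivalent to the following.
\begin{itemize}
\item[\rm(iv)] For some admissible $\gamma$ and all $f\in\Lambda_s$,
$\ \eps_{r,\gamma}(f)\lesssim\dist_r(f,\Lambda_X^s)\lesssim\eps_{r,\gamma}(f)+\eps_X^0f$.
\end{itemize}
\end{theorem}

In particular, whenever the conclusion of Theorem B holds, so does the identity \eqref{eq:main}.

\begin{remark}
Condition \eqref{eq:assI}, applied to the balls inscribed in the cubes of $A$, gives Assumption N. So does the second hypothesis of \cite{D1}, because a Carleson-type measure stays finite when unions of tiles are replaced by their hyperbolic neighbourhoods. Assumption N can be viewed as that second hypothesis with the auxiliary measure removed. It fails for the lattice with norm
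\[
\sup_j\|f_j\|_{L^\infty}+\sum_j\|f_j\|_{L^\infty(\{x_1<0\})}.
\]
Indeed, $A=\{[0,2^{-j})^n\}_{j\ge0}$ is small for this lattice and $A-e_1$ is not.
\end{remark}

We now drop the requirement that the subspace come from a lattice. Call $\gamma$ \emph{weakly subadditive} if $\gamma(E\cup F)<\infty$ whenever $\gamma(E)$ and $\gamma(F)$ are finite. The functions $\gamma_X$ and the Carleson-type measures of \cite{D1} have this property.

\begin{theorem}\label{thm:class}
For an arbitrary linear subspace $V\subset\Lambda_s$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] There is a weakly subadditive admissible $\gamma$ such that $\dist_r(\cdot,V)\sim\eps_{r,\gamma}$ on $\Lambda_s$ for every integer $r>s$. The constants may depend on $r$.
\item[\rm(ii)] There is a weakly subadditive admissible $\gamma$ such that $\dist_r(\cdot,V)=\eps_{r,\gamma}$ on $\Lambda_s$ for every integer $r>s$.
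\item[\rm(iii)] $V$ has the same closure as $\Lambda_X^s$ for some lattice $X$ that satisfies Assumption N and contains $\{1,0,0,\dots\}$.
\end{itemize}
\end{theorem}

One value of $r$ is not enough in (i); see Remark \ref{rem:one}. We do not know whether weak subadditivity can be omitted there.

Finally, the Sobolev spaces treated in \cite{NS,D1} have $1<p<\infty$. This range cannot be enlarged, whatever set function is used.

\begin{theorem}\label{thm:sob}
Let $s=k\in\mathbb N$, let $r>k$ be an integer, and let $p\in[1,\infty]$. There is an admissible $\gamma$ with $\dist_r(f,W^{k,p})\sim\eps_{r,\gamma}(f)$ for all compactly supported $f\in\Lambda_k$ if and only if $1<p<\infty$.
\end{theorem}

Section \ref{sec:wav} proves an exact distance formula for subspaces defined by the support of the wavelet coefficients. Section \ref{sec:diff} deduces Theorem \ref{thm:kernel} and proves Theorems \ref{thm:nec} and \ref{thm:class}. Section \ref{sec:app} contains the applications and the proof of Theorem \ref{thm:sob}.

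\section{Wavelet characterizations}\label{sec:wav}

We use the following standard result; see \cite{Me} or \cite[Proposition 1.11]{T}.

\begin{lemma}\label{lem:wav}
The map $f\mapsto\{c_\omega(f)\}$ is an isomorphism of $\Lambda_s$ onto $\ell^\infty(\Omega)$. Its inverse is $\{c_\omega\}\mapsto\sum_\omega c_\omega a_\omega$.
\end{lemma}

The series converges absolutely and uniformly, since the terms of level $j$ contribute $O(2^{-js})$. Hence it can be integrated term by term against any finite measure.

\begin{lemma}\label{lem:sum}
Let $\cK$ be cancellative and let $b\in C_c^m(\R^n)$. There is $C$ such that, for all $z=(x,y)\in\HH$ and $K\in\cK$,
\begin{align}
\sum_{I\in\cD}[1+\rho(z,z_I)]\,y^{-s}\Big|\int b_I(x+yv)\,dK(v)\Big|&\le C,\label{eq:sum1}\\
\sum_{I\in\cD}[1+\rho((x,1),z_I)]\,|b_I(x)|&\le C.\label{eq:sum2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\theta$ with $s<\theta<\min\{\sigma,m\}$, and write $t:=\ell(I)/y$. If $t\le1$, put $\phi_I(v):=b_I(x+yv)$, so that $|\phi_I(v)|\lesssim(ty)^s$.

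If $t>1$, let $\phi_I(v)$ be $b_I(x+yv)$ minus its Taylor polynomial of degree $m-1$ at $v=0$. Then $|\phi_I(v)|\lesssim(ty)^s(|v|/t)^m$ for $|v|\le t$, and $|\phi_I(v)|\lesssim(ty)^s(|v|/t)^{m-1}$ for $|v|\ge t$. Since $m-1<\theta<m$, we obtain for every $t$
\[
|\phi_I(v)|\lesssim y^s\min\{t^s,t^{s-\theta}\}(1+|v|)^\theta,\qquad \int b_I(x+yv)\,dK(v)=\int\phi_I\,dK .
\]
Moreover, $\phi_I(v)=0$ unless $\supp b_I$ contains $x$ or $x+yv$. For fixed $v$, this leaves a bounded number of cubes at each level. They satisfy $|z-z_I|\lesssim y(1+t+|v|)$, so Lemma \ref{lem:hyp} gives
\[
1+\rho(z,z_I)\lesssim(1+|\log t|)\,[1+\log(1+|v|)].
\]
The values of $t$ form a geometric progression of ratio $2$. Summing over them gives
\[
\sum_I[1+\rho(z,z_I)]|\phi_I(v)|\lesssim y^s(1+|v|)^\sigma .
\]
Integration against $|K|$ proves \eqref{eq:sum1}. The case $y=1$, $v=0$ of the last display is \eqref{eq:sum2}.
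\end{proof}

For $\chi:\HH\to[0,1]$ and $f\in\Lambda_s$, put $f_\chi:=\sum_\omega\chi(z_\omega)c_\omega(f)a_\omega\in\Lambda_s$.

\begin{lemma}\label{lem:local}
Let $\cK$ be cancellative and put $D:=D_\cK$. There is $C$ such that the following hold for all $f\in\Lambda_s$ and $R>0$.
\begin{itemize}
\item[\rm(i)] For $z\in\HH$,
\[
Df(z)\le C\sup_{\rho(z,z_\omega)<R}|c_\omega(f)|+C\|f\|/R,
\]
where $\sup\emptyset:=0$. The same bound holds for $|f(x)|$ when $z=(x,1)$. In particular, $\sup_\HH Df\lesssim\|f\|$.
\item[\rm(ii)] If $\chi:\HH\to[0,1]$ is $R^{-1}$-Lipschitz for $\rho$, then, for $z\in\HH$ and $x\in\R^n$,
\[
|Df_\chi(z)-\chi(z)Df(z)|\le C\|f\|/R,\qquad |f_\chi(x)-\chi(x,1)f(x)|\le C\|f\|/R .
\]
\item[\rm(iii)] $Df$ is uniformly continuous on $(\HH,\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), expand $f$ in wavelets and apply Lemma \ref{lem:sum} with $b=\psi_l$. Treat separately the terms with $\rho(z,z_\omega)<R$ and the others.

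For (ii), fix $z$. The coefficients of $f_\chi-\chi(z)f$ satisfy
\[
|\chi(z_\omega)-\chi(z)|\,|c_\omega(f)|\lesssim\rho(z,z_\omega)\|f\|/R .
\]
So \eqref{eq:sum1} gives $D(f_\chi-\chi(z)f)(z)\lesssim\|f\|/R$. This proves the first inequality, because $g\mapsto Dg(z)$ is a seminorm. The second follows in the same way from \eqref{eq:sum2}.

For (iii), let $z=(x,y)$ and $z'=(x',y')$ satisfy $\rho(z,z')\le\delta\le1$. By \eqref{eq:sum1}, the terms with $\rho(z,z_\omega)\ge R$ contribute $O(\|f\|/R)$ at both points. There are at most $C(R)$ other terms. Each has $\ell(I_\omega)/y\in[e^{-R},e^R]$, and so
\[
|y^{-s}a_\omega(x+yv)-(y')^{-s}a_\omega(x'+y'v)|\le C(R)\min\{1,\delta(1+|v|)\}.
\]
Integrating against $|K|$ gives
\[
|Df(z)-Df(z')|\le\big(C/R+C(R)\delta^{\min\{1,\sigma\}}\big)\|f\|.
\]
Choose first $R$ large and then $\delta$ small.
\end{proof}

A \emph{stable ideal} is a nonempty family $\cJ$ of subsets of $\HH$ that is closed under taking subsets, finite unions, and all neighbourhoods $E\mapsto E_R$. It defines the linear space
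\[
V_\cJ:=\big\{g\in\Lambda_s:\{z_\omega:c_\omega(g)\ne0\}\in\cJ\big\}.
\]

\begin{proposition}\label{prop:exact}
Let $\cJ$ be a stable ideal, let $\cK$ be cancellative, and put $D:=D_\cK$. For $f\in\Lambda_s$, define
\[
d_0:=\inf\{\eps>0:\{|f|>\eps\}\times\{1\}\in\cJ\},\qquad d_1:=\inf\{\eps>0:\{Df>\eps\}\in\cJ\}.
\]
Then
\[
\inf_{g\in V_\cJ}\Big\{\|f-g\|_{L^\infty}+\sup_\HH D(f-g)\Big\}=d_0+d_1.
\]
\end{proposition}

\begin{proof}
Let $g\in V_\cJ$ and $E:=\{z_\omega:c_\omega(g)\neq0\}$. By Lemma \ref{lem:local}(i), outside the set $E_R\in\cJ$ we have
\[
Df\le\sup_\HH D(f-g)+C\|g\|/R .
\]
Letting $R\to\infty$ gives $d_1\le\sup_\HH D(f-g)$. In the same way, $d_0\le\|f-g\|_{L^\infty}$.

Conversely, let $\eps_0>d_0$ and $\eps_1>d_1$. Then
\[
E:=\big(\{|f|>\eps_0\}\times\{1\}\big)\cup\{Df>\eps_1\}\in\cJ .
\]
Put $\chi:=\min\{1,\rho(\cdot,E)/R\}$, with $\chi:=1$ if $E$ is empty. The coefficients of $g:=f-f_\chi$ vanish outside $E_R$, so $g\in V_\cJ$. Since $\chi=0$ on $E$, we have $\chi Df\le\eps_1$ and $\chi(x,1)|f(x)|\le\eps_0$ everywhere. Lemma \ref{lem:local}(ii) now gives
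\[
\|f-g\|_{L^\infty}+\sup_\HH D(f-g)\le\eps_0+\eps_1+2C\|f\|/R .
\]
Let $R\to\infty$, and then let $\eps_0\downarrow d_0$ and $\eps_1\downarrow d_1$.
\end{proof}

\section{Difference characterizations}\label{sec:diff}

\subsection{Proof of Theorem \ref{thm:kernel}}

For $A\subset\cD$, let $A^{(q)}$ consist of the dyadic descendants of generation $q$ of the cubes in $A$. For $E\subset\HH$, let
\[
A(E):=\{I\in\cD:T(I)\cap E\ne\emptyset\},\qquad
\pi_j(E):=\{x:(x,y)\in E\text{ for some }y\in(2^{-j-1},2^{-j}]\}.
\]
When $E$ is open in $\HH$, the sets $\pi_j(E)$ are open, and we put $\mathbf p(E):=\{\one_{\pi_j(E)}\}_{j\ge0}$.

\begin{lemma}\label{lem:lattice}
Let $X$ be any lattice.
\begin{itemize}
\item[\rm(i)] Subfamilies and finite unions of small families are small. A family $A$ is small if and only if $A^{(q)}$ is small.
\item[\rm(ii)] If $g\in\Lambda_X^s$ and $\eps>0$, then $\{I_\omega:|c_\omega(g)|>\eps\}$ is small. If $g\in\Lambda_s$ and $\{I_\omega:c_\omega(g)\ne0\}$ is small, then $g\in\Lambda_X^s$.
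\item[\rm(iii)] If $\cK$ is cancellative, $D:=D_\cK$ and $f\in\Lambda_s$, then
\[
\inf\{\eps>0:\gamma_X(\{Df>\eps\})<\infty\}=\inf\{\eps>0:\mathbf p(\{Df>\eps\})\in X\}.
\]
\item[\rm(iv)] If Assumption N holds, then $\cJ_X:=\{E\subset\HH:A(E)\text{ is small}\}$ is a stable ideal, and $V_{\cJ_X}$ is a subspace of $\Lambda_X^s$ that is dense for the norm of $\Lambda_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the lattice property, the boundedness of the coefficients, and the identities $\be_{A^{(q)}}=S_R^q\be_A$ and $\be_A=S_L^q\be_{A^{(q)}}$.

For (iii), let $0<\eps'<\eps$, and put $E:=\{Df>\eps\}$ and $E':=\{Df>\eps'\}$. By Lemma \ref{lem:local}(iii), $E_\delta\subset E'$ for some $\delta\in(0,\log2)$. Hence
\[
\delta\one_{\pi_j(E)}\le\int_{2^{-j-1}}^{2^{-j}}\one_{E'}(\cdot,y)\frac{dy}y\le\one_{\pi_j(E')},
\]
which proves (iii).

For (iv), let $E\in\cJ_X$ and $R>0$. By Lemma \ref{lem:hyp}, there is $q$ such that each $J\in A(E_R)$ satisfies
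\[
2^{-q}\le\ell(J)/\ell(I)\le2^q,\qquad|x_J-x_I|\le2^q\ell(I)
\]
for some $I\in A(E)$. Therefore
\[
A(E_R)^{(q)}\subset\bigcup_{i=0}^{2q}\ \bigcup_{|k|\le C(q)}\big(A(E)^{(i)}+k\big).
\]
By (i) and Assumption N, $E_R\in\cJ_X$. Thus $\cJ_X$ is a stable ideal. The last assertion follows from (ii) and Lemma \ref{lem:wav}, by deleting the coefficients of modulus at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By Lemma \ref{lem:lattice}(iv) and Proposition \ref{prop:exact}, the left-hand side equals $d_0+d_1$, computed for $\cJ=\cJ_X$. It remains to identify these two numbers.

Let $E$ and $E'$ be as in the proof of Lemma \ref{lem:lattice}(iii). If $E\in\cJ_X$, then $\mathbf p(E)\le\be_{A(E)}$, so $\mathbf p(E)\in X$.

Conversely, suppose that $\mathbf p(E')\in X$. Since $E_\delta\subset E'$, there is $q$ such that every $I\in A(E)\cap\cD_j$ has a descendant of generation $q$ contained in $\pi_j(E')$. The family $A'$ of these descendants satisfies $\be_{A'}\le S_R^q\mathbf p(E')$, so it is small. As $E$ lies within a bounded distance of $A'$, we get $E\in\cJ_X$.

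By Lemma \ref{lem:lattice}(iii), $d_1$ is therefore the first term on the right-hand side. The same argument at the single level $j=0$, using the uniform continuity of $f$, gives $d_0=\eps_X^0f$.
\end{proof}

\subsection{Detecting wavelets by distant differences}

The converse theorems rest on the next lemma. It says that an isolated wavelet produces a nonzero difference at distant points, and that a perturbation of small norm cannot hide it.

For $A\subset\cD$, put $g_A:=\sum_{J\in A}a_{(1,J)}$. By Lemma \ref{lem:wav}, $\|g_A\|\le C$ uniformly in $A$. Fix $C_0$ with $\supp\psi_1\subset B(0,C_0)$.

\begin{lemma}\label{lem:detect}
For every integer $r>s$ there are $R_r\ge1$ and $\eta_r,c>0$ with the following property. Let $J\in A\subset\cD$ and $x\in\R^n$ satisfy
\begin{itemize}
\item[\rm(a)] $|x-x_J|\ge R_r\ell(J)$;
\item[\rm(b)] $\rho((w,\ell(J)),z_{J'})\ge R_r$ whenever $J'\in A\setminus\{J\}$ and $|w-x|\le|x_J-x|$.
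\end{itemize}
If $\|G-g_A\|\le\eta_r$, then there is $h\in\R^n$ such that
\[
\Big|\frac r2h-(x_J-x)\Big|\le C_0\ell(J),\qquad|\Delta_h^rG(x)|\ge c\,\ell(J)^s .
\]
\end{lemma}

\begin{proof}
Write $\ell:=\ell(J)$ and $h(v):=2(x_J+\ell v-x)/r$. For $0\le k\le r$, put $\tau_k:=1-2k/r$ and $w_k:=x+\tau_k(x_J-x)$. Let $K_k$ be the image of the measure $\psi_1(v)\,dv$ under $v\mapsto\tau_kv$. The family $\{K_0,\dots,K_r\}$ is cancellative, and
\begin{equation}\label{eq:detect}
\ell^{-s}\int\Delta^r_{h(v)}G(x)\psi_1(v)\,dv=\sum_{k=0}^r(-1)^k\binom rk\ell^{-s}\int G(w_k+\ell v)\,dK_k(v).
\end{equation}

First take $G=g_A$. The term $k=0$ equals $c_{(1,J)}(g_A)=1$. For $k\ge1$, (a) gives $|w_k-x_J|\ge2R_r\ell/r$. Together with (b), this shows that $(w_k,\ell)$ is at distance at least $\min\{R_r,\log(1+2R_r/r)\}$ from $A$. By Lemma \ref{lem:local}(i), the terms with $k\ge1$ contribute at most $1/4$ if $R_r$ is large.

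Replacing $g_A$ by $G$ changes the right-hand side of \eqref{eq:detect} by at most $C(r)\eta_r$, which is at most $1/4$ if $\eta_r$ is small. So the left-hand side has modulus at least $1/2$. We may take $h=h(v)$ for a suitable $v\in\supp\psi_1$, with $c:=1/(2\|\psi_1\|_{L^1})$.
\end{proof}

A family $A\subset\cD$ is \emph{$M$-separated} if $\rho(z_I,z_J)\ge M$ for distinct $I,J\in A$. By Lemma \ref{lem:hyp}, for each $M$, every family is a finite union of $M$-separated ones.

\subsection{Proof of Theorem \ref{thm:nec}}

Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii) clearly implies (iii) and (iv).

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
Let $k\in\Z^n$ satisfy $|k|>R_r+C_0+\sqrt n$. Let $A$ be a small family whose cubes have side at most $1/(4|k|)$. We first show that $A+k$ is small. We may assume that $A$ is $M$-separated, with $M$ as large as we wish in terms of $k$ and $r$.

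If $J\in A$ and $x\in J+\ell(J)k$, then (a) and (b) of Lemma \ref{lem:detect} hold. We obtain $h$ with
\[
2\ell(J)/r\le|h|\le4|k|\ell(J)\le1,\qquad|\Delta_h^rg_A(x)|\ge c\,\ell(J)^s .
\]
Thus $(x,|h|)\in E:=S_r(g_A,\eps)$, where $\eps>0$ does not depend on $J$ or $x$. Since $|h|\sim\ell(J)$, the sequence $\be_{A+k}$ is dominated by a finite sum of shifts of $\mathbf p(E)$. Now $g_A\in\Lambda_X^s$, so (iii) and Lemma \ref{lem:lattice}(iii) give $\mathbf p(E)\in X$. Hence $A+k$ is small.

Each $e\in\{\pm e_1,\dots,\pm e_n\}$ is a sum of two vectors $k$ as above. So there is $q$ such that $A+e$ is small for every small $A\subset\bigcup_{j\ge q}\cD_j$. For an arbitrary small $A$, apply this $2^q$ times to see that $(A+e)^{(q)}=A^{(q)}+2^qe$ is small. By Lemma \ref{lem:lattice}(i), $A+e$ is small.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(i)}]
Fix $e\in\{\pm e_1,\dots,\pm e_n\}$. Since the system is centred, there are $l\ge1$ and $b\in C_c^\infty((0,1)^n)$ with $\int b(v+e)\psi_l(v)\,dv=1$. Let $A$ be small. We may assume that $A$ is $M$-separated, where $M$ will be chosen last, independently of $A$.

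Put $f:=\sum_{I\in A}b_I$. By Lemma \ref{lem:sum}, $f\in\Lambda_s$ and, if $M$ is large,
\begin{equation}\label{eq:coef}
|c_{(l,I+\ell(I)e)}(f)|\ge1/2\qquad(I\in A).
\end{equation}
Also $|f|\lesssim\sum_{I\in A}\ell(I)^s\one_I$. So each set $\{|f|>\delta\}$ with $\delta>0$ is covered by the cubes of finitely many levels of $A$. Applying powers of $S_L$ to $\be_A$ gives $\eps_X^0f=0$.

By (iv), we can fix $\eps>0$, independent of $A$, with the following property: if $\gamma(S_r(f,\eps))<\infty$, then some $g\in\Lambda_X^s$ satisfies $\sup_\omega|c_\omega(f-g)|\le1/4$. In that case $A+e$ is small, by \eqref{eq:coef} and Lemma \ref{lem:lattice}(ii). Since $\eps_{r,\gamma}$ vanishes on $\Lambda_X^s$, it is enough to find a small family $A'$ and $\delta>0$ with
\begin{equation}\label{eq:incl}
S_r(f,\eps)\subset S_r(g_{A'},\delta).
\end{equation}

By \eqref{eq:sum1}, there is $R$, independent of $A$, such that each $z=(x,y)\in S_r(f,\eps)$ satisfies $\rho(z,z_I)\le R$ and $\Delta_h^rb_I(x)\ne0$ for some $I\in A$ and some $|h|\le y$. Then $z\in(x_I,0)+\ell(I)\mathcal C$, where
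\[
\mathcal C:=\{(x,y)\in\R^n\times(0,\infty):\rho((x,y),(0,1))\le R,\ \dist(x,\supp b)\le ry/2\}.
\]
For $(x,y)\in\mathcal C$, the open ball $B(x,ry/2)$ meets $(0,1)^n$. Since $\mathcal C$ is compact, there are $v_1,\dots,v_P\in(0,1)^n$ and $\theta>0$ such that every $(x,y)\in\mathcal C$ satisfies
\begin{equation}\label{eq:cover}
\theta<|v_i-x|<ry/2-\theta
\end{equation}
for some $i$. Choose $q$ with $2^{-q}(R_r+C_0+\sqrt n)\le\theta$ and $q\log2\ge R_r$. Let $J_i$ be the dyadic cube of side $2^{-iq}$ containing $v_i$. The family
\[
A':=\{x_I+\ell(I)J_i:I\in A,\ 1\le i\le P\}
\]
is small by Lemma \ref{lem:lattice}(i).

Let $z=(x,y)\in S_r(f,\eps)$. Take $I$ as above, take $i$ given by \eqref{eq:cover} after rescaling, and put $J:=x_I+\ell(I)J_i$. We apply Lemma \ref{lem:detect} to $A'$, $J$ and $x$. Condition (a) follows from the lower bound in \eqref{eq:cover}. Condition (b) holds for the cubes $J'$ coming from the same $I$, because their sides differ from $\ell(J)$ by a factor of at least $2^q$. It holds for all other $J'$ if $M$ is large.

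By the upper bound in \eqref{eq:cover}, the resulting step satisfies $|h|\le y$. As $y\le e^R\ell(I)$, we get $D_rg_{A'}(z)\ge c(2^{Pq}e^R)^{-s}$. This proves \eqref{eq:incl}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

If (iii) holds, then $\eps_X^0=0$, and Theorem \ref{thm:main} gives (ii) with $\gamma=\gamma_X$. Clearly (ii) implies (i).

Assume (i). We may suppose that $V$ is closed. Let $\cF$ be the family of subsets of Borel sets on which $\gamma$ is finite. It is closed under finite unions, and
\begin{equation}\label{eq:inF}
S_r(g,\delta)\in\cF\qquad(g\in V,\ r>s,\ \delta>0).
\end{equation}
The family
\[
\cJ:=\{E\subset\HH:E_R\in\cF\text{ for every }R>0\}
\]
is a stable ideal contained in $\cF$. The main task, carried out in Steps 1 and 2, is to prove that
\begin{equation}\label{eq:inJ}
S_m(f,\eps)\in\cJ\qquad(f\in V,\ \eps>0).
\end{equation}

\emph{Step 1: thin columns belong to $\cF$.}
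Fix $f\in V$ and $\eps>0$. For each $(x,y)\in S_m(f,\eps)$, take the dyadic cube $I\ni x$ with $2^{-q-1}y<\ell(I)\le2^{-q}y$, and let $A$ be the family of these cubes. By Lemma \ref{lem:local}(iii), we can fix $q$ so large that
\begin{equation}\label{eq:col}
\sup_{|h|\le2^{q+1}\ell(I)}|\Delta_h^mf(x)|>\frac\eps2\,\ell(I)^s\qquad(I\in A,\ |x-x_I|<\ell(I)).
\end{equation}
We claim that, for every $N\ge1$,
\[
\Gamma_N:=\HH\cap\bigcup_{I\in A}B(x_I,\ell(I))\times[\ell(I)/N,N\ell(I)]\in\cF .
\]

Take an odd integer $p\ge2^{q+1}N$. The Laurent polynomial $(\zeta^p-\zeta^{-p})/(\zeta-\zeta^{-1})$ is a polynomial in $(\zeta-\zeta^{-1})^2$. Substitute for $\zeta$ the translation by $h/(2p)$. This shows that $\Delta_h^m$ is a linear combination of the operators $\Delta_{h/p}^r$, $m\le r\le mp$, with coefficients independent of $h$. In \eqref{eq:col} we have $|h|/p\le\ell(I)/N$. Hence, for some $\delta>0$,
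\[
\Gamma_N\subset\bigcup_{r=m}^{mp}S_r(f,\delta),
\]
and the claim follows from \eqref{eq:inF}.

\emph{Step 2: whole neighbourhoods belong to $\cF$.}
The set $S_m(f,\eps)$ lies within a bounded distance of $A$. So \eqref{eq:inJ} will follow if $A_R\in\cF$ for every $R>0$. Fix $R$ and make the following choices, in this order.
\begin{itemize}
\item Choose an integer $r>s$ with $r\ge4e^{2R}$.
\item Choose $\eta>0$ such that $\eps_{m,\gamma}(g)\le\eta$ implies $\dist_m(g,V)<\eta_r$.
\item Using Lemma \ref{lem:local}(i), choose $R'$ such that $S_m(g_{A'},\eta)\subset(A')_{R'}$ for every $A'\subset\cD$.
\item Choose $t\in\mathbb N$ with $2^t>e^{R'}+R_r+C_0$.
\end{itemize}
Since $\cF$ is closed under finite unions, we may now assume that $A$ is $M$-separated, with $M$ large in terms of all these constants.

Let $A'$ consist of the cubes $J(I):=x_I+2^{-t}\ell(I)[0,1)^n$ with $I\in A$. Because $2^t>e^{R'}$, we have $(A')_{R'}\subset\Gamma_N$ for large $N$. By Step 1, $\eps_{m,\gamma}(g_{A'})\le\eta$. So there is $G\in V$ with $\|G-g_{A'}\|\le\eta_r$.

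Let $z=(x,y)\in\HH$ satisfy $\rho(z,z_I)<R$ for some $I\in A$. Then
\[
|x-x_I|\le e^R\ell(I),\qquad e^{-R}\ell(I)\le y\le e^R\ell(I).
\]
If $|x-x_I|<\ell(I)$, then $z\in\Gamma_{e^R}$. Otherwise Lemma \ref{lem:detect} applies to $A'$, $J(I)$ and $x$: condition (a) holds because $2^t>R_r$, and (b) holds because $M$ is large. The resulting step satisfies
\[
|h|\le\frac2r(e^R+1)\ell(I)\le e^{-R}\ell(I)\le y .
\]
Thus $D_rG(z)\ge c(2^te^R)^{-s}$. It follows that $A_R\subset\Gamma_{e^R}\cup S_r(G,\delta)$ for some $\delta>0$. By Step 1 and \eqref{eq:inF}, $A_R\in\cF$. This proves \eqref{eq:inJ}.

\emph{Step 3: $\R^n\times\{1\}\in\cJ$.}
The function $f(x):=\cos(\pi x_1/N)$ satisfies $D_mf\le(\pi/N)^m$. By (i), for a large integer $N$ there is $g\in V$ with $\|f-g\|_{L^\infty}\le1/2$. If $x_1/N+m/2\in\Z$, then $|\Delta^m_{Ne_1}f(x)|=2^m$, and so $|\Delta^m_{Ne_1}g(x)|\ge1$. This difference is a sum of $N^m$ terms $\Delta^m_{e_1}g(x')$ with $|x'-x|\le mN/2$. Hence $\R^n\times\{1\}$ lies within a bounded distance of $S_m(g,N^{-m}/2)$, which belongs to $\cJ$ by \eqref{eq:inJ}.

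\emph{Step 4: construction of the lattice.}
By Step 3 and Proposition \ref{prop:exact}, $f\in\overline{V_\cJ}$ if and only if $S_m(f,\eps)\in\cJ$ for every $\eps>0$. Every $f\in V$ has this property, by \eqref{eq:inJ}. Conversely, the property gives $\eps_{m,\gamma}(f)=0$, and hence $f\in V$. So $V=\overline{V_\cJ}$.

Let $X$ consist of the sequences $\mathbf F$ such that $|\mathbf F|\le C\be_A$ for some $C$ and some $A\subset\cD$ with $\{z_I\}_{I\in A}\in\cJ$. Give it the norm $\sup_j\|f_j\|_{L^\infty}$. The parent, the children and the neighbours of a cube lie within a bounded distance of it. So the stability of $\cJ$ gives both the invariance under shifts and Assumption N. By Step 3, $\{1,0,0,\dots\}\in X$. Finally, $\Lambda_X^s=V_\cJ$, which proves (iii). \qed

\begin{remark}\label{rem:one}
Let $n=r=1$ and $s<1$, and let $V$ consist of the functions in $\Lambda_s$ that are constant on $[0,1]$. Put $\gamma(E):=\infty$ if $E$ contains a point $(x,y)$ with $[x-y/2,x+y/2]\subset[0,1]$, and $\gamma(E):=0$ otherwise. Then $\eps_{1,\gamma}(f)$ is the H\"older seminorm of $f$ on $[0,1]$. Extending $f-f(0)$ from $[0,1]$ by constants gives
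\[
\eps_{1,\gamma}(f)\le\dist_1(f,V)\le2\eps_{1,\gamma}(f).
\]
However, $V$ is closed and does not contain all the $a_\omega$, while every $\Lambda_X^s$ does. So Theorem \ref{thm:class} fails if (i) is assumed for only one $r$.
\end{remark}

\section{Applications to specific spaces}\label{sec:app}

\subsection{Besov-type and Triebel--Lizorkin-type spaces}

Let $\tau\in[0,\infty)$ and $p,q\in(0,\infty]$. Let $Y:=\ell^q(L^p)$, or let $Y:=L^p(\ell^q)$ with $p<\infty$. Consider the lattice defined by
\begin{equation}\label{eq:type}
\|\mathbf F\|_X:=\sup_Q|Q|^{-\tau}\big\|\{f_j\one_Q\}_{j\ge0,\ 2^{-j}\le\ell(Q)}\big\|_Y,
\end{equation}
where $Q$ runs over the dyadic cubes of all sizes. If $L$ is large enough, $\Lambda_X^s$ is $B^{s,\tau}_{p,q}\cap\Lambda_s$ in the first case and $F^{s,\tau}_{p,q}\cap\Lambda_s$ in the second. The choice $\tau=0$ gives $B^s_{p,q}$ and $F^s_{p,q}$. The choice $p=q<\infty$ and $\tau=1/q$, with $Q$ restricted to $\cD$, gives $F^s_{\infty,q}$, and $F^s_{\infty,2}=\mathrm J_s(\mathrm{bmo})$. For these facts see \cite{T,YSY} or \cite[Section 5]{D1}.

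\begin{proposition}
All these lattices satisfy Assumption N. Hence \eqref{eq:main} holds for each of them.
\end{proposition}

\begin{proof}
Let $e=\pm e_i$. We first show that $\|\be_{A+e}\|_Y\lesssim\|\be_A\|_Y$ for every $A\subset\cD$. For $Y=\ell^q(L^p)$ the two sides are equal. For $Y=L^p(\ell^q)$, choose $\alpha$ with $\alpha\min\{p,q\}>1$. Level by level, $\be_{A+e}\lesssim(\mathcal M\be_A)^\alpha$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The claim follows from the boundedness of $\mathcal M$ on $L^{\alpha p}(\ell^{\alpha q})$ \cite{FS}.

Now fix $Q$ in \eqref{eq:type} and apply the claim to the cubes $I\in A$ with $I+\ell(I)e\subset Q$. Each of them lies in $Q$ or in $Q+\ell(Q)e$. This gives $\|\be_{A+e}\|_X\lesssim\|\be_A\|_X$.
\end{proof}

For $F^s_{\infty,q}$ we have $\{1,0,0,\dots\}\in X$, so $\eps_X^0=0$. Taking $q=2$ and $u=1/2$ gives equality in \eqref{eq:bmo}. If $\tau=0$ and $p<\infty$, the uniform continuity of $f$ gives $\eps_X^0f=\limsup_{|x|\to\infty}|f(x)|$. The other two formulas after Theorem \ref{thm:main} follow with $u=1/q$ and $u=1/p$, respectively.

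\begin{remark}\label{rem:kernels}
Let $K$ be the kernel of $(-\Delta)^{\alpha k/2}e^{-(-\Delta)^{\alpha/2}}$, where $\alpha>0$ and $k\in\mathbb N$. A dyadic decomposition in frequency gives $|K(v)|\lesssim(1+|v|)^{-n-\alpha k}$, and $\widehat K(\xi)=O(|\xi|^{\alpha k})$. So $\{K\}$ is cancellative when $\alpha k>s$. Theorem \ref{thm:kernel} then computes the distance exactly in the semigroup norm of $\Lambda_s$. The corresponding equivalences in \cite{D2} are stated for $\alpha k>s+3$. Theorem \ref{thm:kernel} also applies to $f-T_yf$ when $T_y$ is a ball or sphere average of order greater than $s$, as considered in \cite{D3}.
\end{remark}

\subsection{Sobolev spaces}

This subsection proves Theorem \ref{thm:sob}. If $1<p<\infty$, then $W^{k,p}=F^k_{p,2}$ and \eqref{eq:F} applies. So let $p\in\{1,\infty\}$, and suppose that an admissible $\gamma$ as in the theorem exists.

Put $Q:=2^N$, where $N$ is a large integer. The constants below do not depend on $N$. Let $u_0,u_1,\dots$ be smooth functions supported in a fixed compact set, with
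\begin{equation}\label{eq:layers}
|\partial^\alpha u_i|\le CQ^{i(|\alpha|-k)}\qquad(|\alpha|\le k+1).
\end{equation}
Let $g:=\sum_iu_i$ and $f:=\sum_i\pm u_i$, with arbitrary signs. Then
\[
D_ru_i(x,y)\lesssim\min\{Q^iy,(Q^iy)^{-k}\}.
\]
For a given $y$, at most one $i$ has $Q^iy\in(Q^{-1/2},Q^{1/2}]$, and the other terms add up to $O(Q^{-1/2})$. Hence $f,g\in\Lambda_k$ and $D_rf\le D_rg+CQ^{-1/2}$. If $g\in W^{k,p}$, then $\eps_{r,\gamma}(g)=0$, and the monotonicity of $\gamma$ gives
\begin{equation}\label{eq:toosmall}
\dist_r(f,W^{k,p})\lesssim\eps_{r,\gamma}(f)\lesssim2^{-N/2}.
\end{equation}
We shall construct such a pair with $\dist_r(f,W^{k,p})\gtrsim1/N$. This contradicts \eqref{eq:toosmall} for large $N$.

It is enough to do this for $n=1$. For $n>1$, multiply the one-dimensional functions by a fixed $\zeta\in C_c^\infty(\R^{n-1})$ that equals $1$ on the unit ball. A function in $W^{k,p}(\R^n)$ belongs to $W^{k,p}(\R)$ on almost every line parallel to $e_1$, and restriction to such a line does not increase $\|\cdot\|_{k,r}$. So the lower bound is preserved.

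For $U\in\Lambda_k(\R)$ and a dyadic interval $I=[a,a')$, put
\[
\langle U\rangle_I:=\frac{U^{(k-1)}(a')-U^{(k-1)}(a)}{|I|}.
\]
Since $U^{(k-1)}$ is in the Zygmund class with norm at most $C\|U\|$, these numbers form a dyadic martingale on $[0,1)$. Its initial value and its increments are bounded by $C\|U\|$. If $U\in W^{k,p}$, then $\langle U\rangle_I$ is the mean of $U^{(k)}$ over $I$.

\begin{proof}[The case $p=\infty$]
Take $b\in C_c^\infty((-1,1))$ with $b(x)=x^k/k!$ for $|x|\le1/2$, and put
\[
g(x):=\sum_{i\ge0}(-1)^iQ^{-ik}b(Q^ix),\qquad f(x):=\sum_{i\ge0}Q^{-ik}b(Q^ix).
\]
For each $x\neq0$, the sequence $b^{(k)}(Q^ix)$ consists of an initial block of ones, at most one further nonzero term, and then zeros. Its alternating partial sums are therefore uniformly bounded, and $g\in W^{k,\infty}$.

On the other hand, $\langle f\rangle_{[0,Q^{-j})}=j$. If $f-U\in W^{k,\infty}$, then
\[
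j\le\|(f-U)^{(k)}\|_{L^\infty}+C(1+Nj)\|U\|\qquad(j\in\mathbb N).
\]
Letting $j\to\infty$ gives $\|U\|\gtrsim1/N$.
\end{proof}

For $p=1$ we use a smooth version of a stopped random walk, in the spirit of Kahane's construction \cite{K}. We also need Davis's inequality \cite{Da}: every martingale $(Y_i)$ satisfies
\[
\EE\sup_i|Y_i-Y_0|\le C\,\EE\Big(\sum_i|Y_{i+1}-Y_i|^2\Big)^{1/2}.
\]

\begin{proof}[The case $p=1$]
Let $b$ be a real, smooth, $1$-periodic function that vanishes near the integers and is not identically zero. Normalize it so that $\beta:=b^{(k)}$ satisfies $|\beta|\le1$. Regard $[0,1)$ as a probability space, and let $\EE_i$ denote averaging over the dyadic intervals of length $Q^{-i}$. Put
\[
w_i(x):=3+\sum_{0\le j<i}\beta(Q^jx),\qquad Y_i:=\EE_iw_i,\qquad\tau:=\inf\{i:Y_i\le2\}.
\]
For large $N$ we have $|w_i-Y_i|\le\|\beta'\|_{L^\infty}/(Q-1)\le1$. Since $\beta$ has mean zero, $(Y_i)$ is a martingale, and its increments are at most $3$. If $\EE\sqrt\tau$ were finite, Davis's inequality and dominated convergence would give $3=\EE Y_\tau\le2$. Therefore, with $\tau_d:=\min\{\tau,d\}$,
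\[
\mu_d:=\EE\sqrt{\tau_d}\longrightarrow\infty\qquad(d\to\infty).
\]

Let $v_i(x):=\one_{\{\tau>i\}}(x)Q^{-ik}b(Q^ix)$, extended periodically. This function is smooth, because $\{\tau>i\}$ is a union of dyadic intervals of length $Q^{-i}$. Put $G_d:=\sum_{i<d}v_i$. Then $G_d^{(k)}=w_{\tau_d}-3$ has mean zero. On $\{\tau>i\}$ we have $w_i>1$, and hence $w_{i+1}>0$. So $w_{\tau_d}\ge0$, and
\begin{equation}\label{eq:G}
\|G_d^{(k)}\|_{L^1(0,1)}\le6 .
\end{equation}

Let $\mathcal P_d$ be the partition of $[0,1)$ into the dyadic intervals determined by the stopping time $\tau_d$. For $i<d$, let $\xi_i$ be obtained by averaging $v_i^{(k)}$ over these intervals. Then $|\xi_i|\le1$, and $|\xi_i-\beta(Q^i\cdot)|\le C/Q$ on $\{\tau_d>i\}$. For large $N$ this gives $\EE\xi_i^2\ge c\,|\{\tau_d>i\}|$. Telescoping the square roots of the partial sums of $\xi_i^2$, we obtain
\[
\EE\Big(\sum_{i<d}\xi_i^2\Big)^{1/2}\ge\sum_{i<d}\frac{\EE\xi_i^2}{2\sqrt{i+1}}\ge c\,\EE\sum_{i<\tau_d}\frac1{\sqrt{i+1}}\ge c\mu_d .
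\]
By Khintchine's inequality, the signs in $F_d:=\sum_{i<d}\pm v_i$ can be chosen so that
\begin{equation}\label{eq:Fd}
\sum_{I\in\mathcal P_d}|I|\,|\langle F_d\rangle_I|\ge c\mu_d .
\end{equation}
If $(Z_I)$ is any dyadic martingale with increments at most $\lambda$, Davis's inequality at the stopping time $N\tau_d$ gives
\begin{equation}\label{eq:Z}
\sum_{I\in\mathcal P_d}|I|\,|Z_I-Z_{[0,1)}|\le C\lambda\sqrt N\mu_d .
\end{equation}

We now place these functions on disjoint intervals and disjoint ranges of scales. For $\nu\ge1$, choose $d_\nu$ with $\mu_{d_\nu}\ge2^\nu$. Let $i_1:=1$, $i_{\nu+1}:=i_\nu+d_\nu$ and $H_\nu:=[2^{-\nu},2^{1-\nu})$, and put
\[
g(x):=\sum_\nu\one_{H_\nu}(x)Q^{-i_\nu k}G_{d_\nu}(Q^{i_\nu}x),\qquad
f(x):=\sum_\nu\one_{H_\nu}(x)Q^{-i_\nu k}F_{d_\nu}(Q^{i_\nu}x).
\]
Each $H_\nu$ is a union of dyadic intervals of length $Q^{-i_\nu}$. So this pair has the form described in \eqref{eq:layers}, and $g\in W^{k,1}$ by \eqref{eq:G}.

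Suppose that $f-U\in W^{k,1}$ with $U\in\Lambda_k$. Let $H\subset H_\nu$ be a dyadic interval of length $Q^{-i_\nu}$, and let $\mathcal P$ be the copy of $\mathcal P_{d_\nu}$ in $H$. Since $\langle f\rangle_H=0$, \eqref{eq:Fd} and \eqref{eq:Z} give
\[
2\int_H|(f-U)^{(k)}|\ge\sum_{I\in\mathcal P}|I|\,\big|\langle f-U\rangle_I-\langle f-U\rangle_H\big|\ge\big(c-C\sqrt N\|U\|\big)\mu_{d_\nu}|H| .
\]
Sum over $H$ and $\nu$. The left-hand sides have a finite sum, while $\sum_\nu\mu_{d_\nu}|H_\nu|=\infty$. Hence $\|U\|\gtrsim N^{-1/2}\ge1/N$. This completes the proof of Theorem \ref{thm:sob}.
\end{proof}

Any formula for these two endpoint distances must therefore use more than the level sets of $D_rf$, as the one-dimensional formula of Hu and Zhou \cite{HZ} does.

\appendix
\section{The hyperbolic metric}

For $z=(x,y)$ and $z'=(x',y')$ in $\R^n\times(0,\infty)$, the hyperbolic distance is defined by
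\[
\cosh\rho(z,z')=1+\frac{|z-z'|^2}{2yy'}.
\]
It is invariant under horizontal translations and under dilations.

\begin{lemma}\label{lem:hyp}
\begin{itemize}
\item[\rm(i)] With $\rho=\rho(z,z')$,
\[
\Big|\log\frac y{y'}\Big|\le\rho\le2\log\Big(1+\frac{|z-z'|}{\sqrt{yy'}}\Big),\qquad|z-z'|\le(e^\rho-1)y .
\]
The first inequality is an equality when $x=x'$.
\item[\rm(ii)] The tiles $T(I)$ have uniformly bounded diameter. A ball of radius $M$ contains at most $C(M)$ of the points $z_I$. Every $A\subset\cD$ is a union of at most $C(M)$ families that are $M$-separated.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
|z-z'|=2\sqrt{yy'}\sinh\frac\rho2,\qquad|y-y'|=2\sqrt{yy'}\sinh\frac{|\log(y/y')|}2 .
\]
Comparing these gives the first inequality and its case of equality. The second follows from $2\sinh t\ge e^t-1$ for $t\ge0$, and the third from $y'\le e^\rho y$. The first two assertions of (ii) follow from (i). For the last, enumerate $A$ and colour each cube differently from all earlier cubes at distance less than $M$.
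\end{proof}

\end{document}
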